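\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\ga}{\alpha}
\newcommand{\gl}{\lambda}
\newcommand{\gd}{\delta}
\newcommand{\gs}{\sigma}
\newcommand{\geps}{\epsilon}
\newcommand{\tu}{\tau_u}
\newcommand{\Xubar}{\underline{X}}
\newcommand{\Ybar}{\overline{Y}}
\newcommand{\wbar}{\overline{w}}
\newcommand{\nbar}{\overline{n}}
\newcommand{\mubar}{\overline{\mu}}
\newcommand{\Pu}{P^{(u)}}
\newcommand{\Eu}{E^{(u)}}
\newcommand{\cF}{\mathcal F}
\newcommand{\DD}{\mathbb D}
\newcommand{\halmos}{\hfill$\square$\vskip.1in}
\newcommand{\pf}[1]{\noindent{\bf #1}\ \ }

\begin{document}

\title{Ruin under arbitrary tax rates for a L\'evy insurance risk process in the Cram\'er case}
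\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a taxed L\'evy risk process satisfying Cram\'er's condition, Griffin showed that the path just before ruin has the same limit law as without tax, provided the tax rate is bounded away from $1$. We replace this hypothesis by a necessary and sufficient condition: slow variation of the truncated mean of an explicit random variable $Z$. Under this condition Cram\'er's estimate holds with a slowly varying correction. With no condition on the rate, we prove a limit theorem for the path at ruin which is uniform over all taxes, and we find the optimal asymptotic upper and lower bounds on the probability of ruin for every tail of $Z$. The results apply to any adapted scheme of payments which never draws on the initial capital.
\end{abstract}

\section{Introduction}\label{s1}

Let $X$, with $X_0=0$, be a L\'evy process relative to a filtration $(\cF_t)$ satisfying the usual conditions. We regard $X$ as claims minus premium for a company with initial capital $u$. The following is in force throughout.
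\vskip.05in
\noindent{\bf Assumption C}: $X$ is non-lattice, and $Ee^{\ga X_1}=1$ and $EX_1e^{\ga X_1}<\infty$ for some $\ga>0$.
\vskip.05in
\noindent By Cram\'er's estimate \cite{BD}, there is a constant $\Upsilon\in(0,1]$ such that
\begin{equation}\label{Cr}
P\Big(\sup_t X_t>u\Big)\sim\gl=\gl_u:=\Upsilon e^{-\ga u}\quad\text{as }u\to\infty.
\end{equation}

A {\em tax rate} is a progressively measurable process $\Gamma$ with values in $[0,1]$. With $\Xubar_t=\inf_{s\le t}X_s$, the tax collected by time $t$ is
\begin{equation}\label{tax}
D_t=\int_{(0,t]}\Gamma_s\,d|\Xubar|_s.
\end{equation}
The rate $\Gamma\equiv1$ turns $X+D$ into the reflected process $R=X-\Xubar$. More generally, call $D$ a {\em payout} if it is adapted, right continuous and nondecreasing, $D_0=0$, and
\begin{equation}\label{pay}
\int_{(0,\infty)}I(Y_s>0)\,dD_s=0,\qquad\text{where }Y=X+D.
\end{equation}
This says that no payment leaves the company with less than its initial capital. Every tax is a payout, because $D\le|\Xubar|$ and $d|\Xubar|$ is carried by $\{X=\Xubar\}$. Other examples are tax on record profits collected at discrete times, and barrier or threshold dividends paid above the initial capital. For a payout $D$ put
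\[
\tu=\inf\{t\ge0:Y_t>u\},\qquad\psi(u)=P(\tu<\infty),\qquad\Pu=P(\,\cdot\,|\,\tu<\infty).
\]

For spectrally positive $X$, exact formulas were found for constant rates by Albrecher and Hipp \cite{AH} and Albrecher, Renaud and Zhou \cite{ARZ}, and for rates depending on $\Xubar$ by Kyprianou and Zhou \cite{KZ}. For the reflected process, Mijatovi\'c and Pistorius \cite{MP} found the limit law of the undershoot and overshoot. The work closest to ours, and to our knowledge the strongest for general $X$ and $\Gamma$, is that of Griffin \cite{G}. He proved that $e^{\ga u}\psi(u)$ has a limit $\Upsilon_\Gamma\in(0,\infty]$. He also proved that {\em if $\Gamma$ is bounded away from $1$}, then $\Upsilon_\Gamma<\infty$ and
\begin{equation}\label{GL}
\lim_{u\to\infty}\Eu G(\Xi_u(Y))=\mu(G)\quad\text{for all admissible }G.
\end{equation}
Here $\Xi_u(Y)=(y,w)$ consists of the distance $y$ from the last maximum before ruin to the level $u$, and the path $w$ from that maximum until ruin. The measure $\mu$ is the limit law of this pair when there is no tax, and the admissible functions include all bounded continuous nonnegative ones. Precise definitions are in Section \ref{s2}.

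This leaves open when exactly \eqref{GL} holds, what replaces it otherwise, and how large $\psi(u)$ is when $\Upsilon_\Gamma=\infty$. The answers are given in terms of
\begin{equation}\label{Z}
Z_t=1+\int_{(0,t]}e^{\ga X_s}\,d\big(e^{\ga D_s}\big),\qquad Z=Z_\infty\in[1,\infty],\qquad L(x)=E(Z\wedge x).
\end{equation}

\begin{thm}\label{T1} For any payout the following are equivalent:
\begin{itemize}
\item[(a)] $L$ is slowly varying at infinity;
\item[(b)] $\psi(u-y)/\psi(u)\to e^{\ga y}$ as $u\to\infty$, for every $y>0$.
\end{itemize}
When they hold,
\begin{equation}\label{SV}
\psi(u)\sim\Upsilon e^{-\ga u}L(e^{\ga u}).
\end{equation}
If $X$ has positive jumps, then \eqref{GL} holds if and only if (a) does. If $X$ has no positive jumps, then \eqref{GL} holds for every payout.
\end{thm}

We will see that $\Upsilon_\Gamma=\Upsilon EZ$. Thus \eqref{GL} holds whenever $\Upsilon_\Gamma<\infty$. It also holds for some taxes with $\Upsilon_\Gamma=\infty$, and it can fail even though $\psi$ decays exponentially; see Example \ref{ex1}.

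To see what happens in general, consider the last excursion of $Y$ above $0$. On $\{\tu<\infty\}$ let
\[
\ell_u=\sup\{t<\tu:Y_t\le0\},\quad\geps=Y_{\ell_u+\cdot}\,,\quad V_u=u-\Ybar_{\ell_u-},\quad B_u=\{\Ybar_{\ell_u-}<\Ybar_{\tu-}\},
\]
where $\Ybar$ is the running supremum and $\Ybar_{0-}=0$. So $V_u$ measures how close earlier excursions came to causing ruin, and $B_u$ is the event that the last maximum before ruin belongs to $\geps$. Set
\[
r_u(y)=1\wedge\frac{e^{-\ga y}\psi(u-y)}{\psi(u)},\quad y\ge0.
\]

\begin{thm}\label{T2} Let $G$ be admissible and $y\ge0$. As $u\to\infty$, uniformly over all payouts,
\begin{align}
\Eu[G(\Xi_u(\geps));V_u\ge y]&=r_u(y)\mu(G)+o(1),\label{U1}\\
\Eu[G(\Xi_u(Y));B_u]&=\int G(z,w)\,r_u(z)\,\mu(dz,dw)+o(1).\label{U2}
\end{align}
\end{thm}

With $y=0$, \eqref{U1} says that \eqref{GL} is always true when $Y$ is replaced by $\geps$. For $\Gamma\equiv1$ this is Theorem 3.2 of \cite{G}. In particular no payout, even one depending on $u$, changes the limit law of the overshoot. All possible limit laws of $u-\Ybar_{\tu-}$ are listed in Theorem \ref{T4}.

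For the probability of ruin in general we need two functionals of the law of a random variable $\eta\in[0,\infty]$:
\[
\Psi_-(\eta)=\sup_{c>0}\int_0^ce^{s-c}P(\eta>s)\,ds,\qquad
\Psi_+(\eta)=\int_0^\infty\inf_{0\le t\le s}\big\{e^{t-s}P(\eta>t)\big\}\,ds.
\]
Both lie between $e^{-1}E(\eta\wedge1)$ and $2E(\eta\wedge1)$.

\begin{thm}\label{T3} As $u\to\infty$, uniformly over all payouts,
\begin{equation}\label{exact}
\psi(u)\sim\gl EZ_{\tu}
\end{equation}
and
\begin{equation}\label{env}
(1-o(1))\Psi_-(\gl Z)\le\psi(u)\le(1+o(1))\Psi_+(\gl Z).
\end{equation}
The bounds are optimal. For every $X$, and every finite random variable $\xi\ge0$ with $E\xi=\infty$, there is a $\{0,1\}$-valued tax rate, adapted to the augmented filtration of $X$ and not depending on $u$, such that $P(\xi>x)\le P(Z>x)\le P(\xi>x-3)$ for large $x$ and
\begin{equation}\label{sharp}
\liminf_{u\to\infty}\frac{\psi(u)}{\Psi_-(\gl Z)}=1=\limsup_{u\to\infty}\frac{\psi(u)}{\Psi_+(\gl Z)}.
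\end{equation}
\end{thm}

In the remaining cases, $EZ<\infty$ and $P(Z=\infty)>0$, the two bounds in \eqref{env} are asymptotically equal, by Lemma \ref{Psi}(ii) below. Monotone convergence in \eqref{exact} gives $e^{\ga u}\psi(u)\to\Upsilon EZ$, which identifies Griffin's constant. By \eqref{env}, $\psi(u)$ always has the order of $E(1\wedge e^{-\ga u}Z)$.

The proofs in \cite{G} use the point process of excursions of $R$, and show that ruin essentially occurs in the first excursion of height greater than $u$. We instead sum over all attempts at ruin, and control the sum by a martingale identity. The limit theorem without tax is taken from \cite{G1}. The estimate \eqref{hG} for a single attempt follows the proof of Theorem 3.2 in \cite{G}, which draws on \cite{MP}. Two of our formulas have relatives outside risk theory. A truncated moment as in \eqref{SV} governs the tails of the perpetuities studied by Damek and Ko{\l}odziejek \cite{DK}. The upper bound in \eqref{env} is of the same type as Lenglart's domination inequality \cite{Le}, and for power tails it produces the constant which Geiss and Scheutzow \cite{GS} proved optimal in the moment form of that inequality.

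\section{Preliminaries}\label{s2}

Write $\Pi_X$ for the L\'evy measure of $X$ and $P_x$ for the law of $x+X$. Let $\DD$ be the Skorohod space. For $w\in\DD$ let $\wbar_t=\sup_{s\le t}w_s$, $\wbar_{0-}=0$, and let $\zeta=\zeta(w)$ be the first time from which $w$ is constant. If $\tau=\inf\{t\ge0:w_t>u\}$ is finite, put $g=\inf\{s\ge0:\wbar_s\ge\wbar_{\tau-}\}$ and
\[
\Xi_u(w)=\big(u-\wbar_{\tau-},\ w_{(g+\cdot)\wedge\tau}-\wbar_{\tau-}\big).
\]
This pair is local, in the sense that\footnote{Our $g$ is the first time of the last maximum, as in \cite{G1}. In \cite{G} the last such time is used. For $X$ the two agree a.s.\ unless $X$ is compound Poisson, a case in which \cite{G} refers to the convention of \cite{G1}. Property \eqref{loc}, which is all we use, holds for either choice.}
\begin{equation}\label{loc}
\Xi_u(w)=\Xi_u(w_{s+\cdot})\quad\text{if }s<\tau\text{ and }\wbar_{s-}<\wbar_{\tau-}.
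\end{equation}
The passage times of $X$ and $R$ above $u$ are denoted $\tu^X$ and $\tu^R$, and $\tau^-=\inf\{t\ge0:X_t\le0\}$.

Let $q$, $d_H$ and $\Pi_H$ be the killing rate, drift and L\'evy measure of the ascending ladder height process of $X$. Let $\nbar$ be the measure defined in Section 2 of \cite{G1}. It is the excursion measure of $X$ below its supremum, with each excursion retaining its final jump, plus a term on constant paths for jumps made directly from the supremum. Define
\[
\mu(dy,dw)=\frac\ga qe^{\ga y}\,dy\ \nbar(dw,w_\zeta>y)+\frac{\ga d_H}q\,\gd_{(0,{\bf0})}(dy,dw),\quad y\ge0,\ w\in\DD.
\]
A measurable $G:[0,\infty)\times\DD\to[0,\infty)$ is {\em admissible} if
\begin{equation}\label{adm}
G(y,w)\le CG_0(y,w)\ \text{ whenever }\zeta<\infty\text{ and }w_\zeta\ge y,\qquad G_0(y,w):=e^{\ga(w_\zeta-y)}I(\zeta<\infty),
\end{equation}
and, for Lebesgue a.e.\ $y$, the function $G(\cdot,w)$ is continuous at $y$ for $\nbar$-a.e.\ $w$. Multiplication by the indicator of an interval in $y$ preserves admissibility. Note that $G_0(\Xi_u(w))=e^{\ga(w_\tau-u)}$. The following is Theorem 3.1 of \cite{G1}, together with the marginal law recorded in the introduction of that paper.

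\begin{thm}\label{TG} The measure $\mu$ is a probability, and for every admissible $G$,
\[
\lim_{u\to\infty}E[G(\Xi_u(X))\,|\,\tu^X<\infty]=\mu(G):=\int G\,d\mu<\infty.
\]
Moreover $\mubar(y):=\mu([y,\infty)\times\DD)=\frac\ga q\int_y^\infty e^{\ga z}\Pi_H((z,\infty))\,dz$ for $y>0$.
\end{thm}

Thus $\mubar(y)>0$ for small $y>0$ if $X$ has positive jumps, and otherwise $\mu$ is carried by $\{y=0\}$.

We recall some standard consequences of Assumption C. First, $\int_{x>1}xe^{\ga x}\Pi_X(dx)<\infty$ by Theorem 25.3 of \cite{S}. Next, $X$ drifts to $-\infty$ under $P$, and to $+\infty$ under the Esscher transform $Q$, the law on path space with density process $e^{\ga X_t}$. Hence
\begin{equation}\label{E=1}
E_x\big[e^{\ga X_{\tu^X}};\tu^X<\infty\big]=e^{\ga x}\quad\text{for all }x,u.
\end{equation}
This gives $P(\tu^X<\infty)\le e^{-\ga u}$ and, with \eqref{Cr}, $\mu(G_0)=1/\Upsilon$. Applied at time $\tau^-$ it gives
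\begin{equation}\label{ret}
E_x\big[e^{\ga X_{\tu^X}};\tau^-<\tu^X<\infty\big]\le1,\quad u>0.
\end{equation}

Now fix a payout. We use the conventions $e^{\ga D_{0-}}=Z_{0-}=0$, so that $dZ=e^{\ga X}d(e^{\ga D})$ on $[0,\infty)$. By \eqref{pay},
\begin{equation}\label{dZ}
dZ\text{ is carried by }\{Y\le0\},\qquad\text{and}\qquad0\le\Delta Z\le1.
\end{equation}
Put $m(u)=EZ_{\tu}$, where $Z_{\tu}=Z$ if $\tu=\infty$. The function $m$ is nondecreasing and $m\ge1$.

\begin{lemma}\label{Lid} Let $u>0$, and let $K$ be adapted and right continuous with $K_{0-}=0$. Suppose that $K$ is nondecreasing, or that it has finite variation and $E\int_{[0,\tu]}e^{\ga X_s}|dK_s|<\infty$. Then
\[
E\big[K_{\tu}e^{\ga X_{\tu}};\tu<\infty\big]=E\int_{[0,\tu]}e^{\ga X_s}\,dK_s.
\]
In particular $m(u)=E[e^{\ga Y_{\tu}};\tu<\infty]$.
\end{lemma}

\pf{Proof} The nonnegative martingale $M_t=\exp(\ga X_{t\wedge\tu^X})$ has $EM_\infty=1$ by \eqref{E=1}, so it is uniformly integrable. Since $Y\ge X$ we have $\tu\le\tu^X$, and so $M_{\tu}=e^{\ga X_{\tu}}I(\tu<\infty)$. The optional projection of the constant process $M_{\tu}$ is $M_{\cdot\wedge\tu}$. Hence $E\int_{[0,\tu]}M_{\tu}dK_s=E\int_{[0,\tu]}M_s\,dK_s$ for nondecreasing $K$; see \cite[VI.57]{DM}. The second case follows by taking differences. For the last assertion take $K=e^{\ga D}$.\halmos

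\begin{lemma}\label{Locc} There is a constant $C$, depending only on the law of $X$, such that for every payout, every $u>0$ and every interval $\mathcal I$ of length one,
\[
E\int_0^{\tu}e^{\ga Y_t}I(Y_t\in\mathcal I)\,dt\le Cm(u).
\]
\end{lemma}

\pf{Proof} Choose $t_0$ with $Q(X_s>1\text{ for all }s\ge t_0)\ge1/2$. Let
\[
A_t=\{X_s-X_t>1\text{ for all finite }s\in[t+t_0,\tu]\},
\]
and define $A_t'$ in the same way with $\tu^X$ in place of $\tu$. Then $A_t'\subset A_t\in\cF_{\tu}$. On $\{t<\tu\}$, optional stopping, the Markov property and the change of measure give
\[
E[M_{\tu};A_t|\cF_t]=E[M_\infty;A_t|\cF_t]\ge E[M_\infty;A_t'|\cF_t]\ge\tfrac12e^{\ga X_t}.
\]
Multiply by $e^{\ga D_t}I(t<\tu,Y_t\in\mathcal I)$ and integrate. As $D$ is nondecreasing,
\[
\tfrac12E\int_0^{\tu}e^{\ga Y_t}I(Y_t\in\mathcal I)\,dt\le E\Big[e^{\ga Y_{\tu}}\int_0^{\tu}I(Y_t\in\mathcal I,A_t)\,dt;\ \tu<\infty\Big].
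\]
If $Y_t\in\mathcal I$ and $A_t$ occurs, then $Y_s-Y_t\ge X_s-X_t>1$, and so $Y_s\notin\mathcal I$, for $s\in[t+t_0,\tu]$. The inner integral is therefore at most $t_0$, and Lemma \ref{Lid} gives the result with $C=2t_0$.\halmos

\section{The Last Excursion}\label{s3}

In this section and the next, all $o(\cdot)$ terms refer to $u\to\infty$ and are uniform over payouts. Put $v=u/3$, $\rho_0=0$, and
\[
\gs_k=\inf\{t\ge\rho_{k-1}:Y_t>v\},\qquad\rho_k=\inf\{t\ge\gs_k:Y_t\le0\},\qquad k\ge1.
\]
These stopping times have no finite accumulation point. We call $[\gs_k,\rho_k)$ the $k$th {\em attempt}. Sums over $k$ below run over those $k$ with $\gs_k<\infty$. By \eqref{pay} nothing is paid during an attempt, so there $Y_{\gs_k+\cdot}$ coincides with
\[
X^k=Y_{\gs_k}+X_{\gs_k+\cdot}-X_{\gs_k}.
\]
Since $X^k\le Y_{\gs_k+\cdot}$ at all times, $\rho_k-\gs_k$ is the first time at which $X^k\le0$. Given $\cF_{\gs_k}$, the law of $X^k$ is $P_x$ with $x=Y_{\gs_k}\ge v$.

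Let $z>v$. A finite $\tau_z$ lies in some attempt. It lies in the $k$th exactly when $\gs_k\le\tau_z$ and $X^k$ passes above $z$ before entering $(-\infty,0]$. For an optional process $W$ with values in $[0,1]$ set
\[
\Sigma_z(W)=E\sum_kW_{\gs_k}e^{\ga Y_{\gs_k}}I(\gs_k\le\tau_z).
\]
By \eqref{E=1} and \eqref{ret},
\begin{equation}\label{h0}
e^{\ga x}-1\le E_x\big[e^{\ga X_{\tau_z^X}};\tau_z^X<\tau^-\big]\le e^{\ga x}.
\end{equation}
Summing over attempts and using Lemma \ref{Lid}, we get
\begin{equation}\label{Sm}
(1-e^{-\ga v})\Sigma_z(1)\le m(z)\le\Sigma_z(1),\quad z>v.
\end{equation}

On $\{\tu<\infty\}$ let $\gs$ be the start of the attempt containing $\tu$. If this is the $k$th, then $\rho_{k-1}\le\ell_u\le\gs$, so
\begin{equation}\label{low}
Y\le v\quad\text{on }[\ell_u,\gs).
\end{equation}
The next result says that the end of this attempt is asymptotically independent of everything that preceded the attempt.

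\begin{prop}\label{P1} For $u$ larger than a constant depending only on the law of $X$ we have $m(u)<\infty$, and $\psi(u)=(1+o(1))\gl m(u)$. For admissible $G$, uniformly also in $W$,
\begin{equation}\label{master}
E[W_\gs G(\Xi_u(\geps));\tu<\infty]=\gl\mu(G)\Sigma_u(W)+o(\gl m(u)).
\end{equation}
\end{prop}

\pf{Proof} Suppose first that $m(u)<\infty$. We begin by showing that attempts starting above $2v$ are negligible. Such an attempt starts at a time $t$ with $Y_{t-}\le v$ and $Y_t=Y_{t-}+\Delta X_t>2v$. By the compensation formula and Lemma \ref{Locc},
\begin{align}
J&:=E\sum_ke^{\ga Y_{\gs_k}}I(\gs_k\le\tu,\ Y_{\gs_k}>2v)\notag\\
&\le\int_{x>v}e^{\ga x}\Pi_X(dx)\ E\int_0^{\tu}e^{\ga Y_t}I(2v-x<Y_t\le v)\,dt\notag\\
&\le Cm(u)\int_{x>v}(1+x)e^{\ga x}\Pi_X(dx)=o(m(u)).\label{J}
\end{align}
By \eqref{adm} and \eqref{h0}, the event $\{Y_\gs>2v\}$ contributes at most $Ce^{-\ga u}J$ to the left side of \eqref{master}.

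If $Y_\gs\le2v$, then $\gs<\tu$, and $Y$ exceeds $v$ somewhere in $[\gs,\tu)$. By \eqref{loc} and \eqref{low}, $\Xi_u(\geps)=\Xi_u(X^k)$, where $\gs=\gs_k$. Hence $\{Y_\gs\le2v\}$ contributes
\[
E\sum_kW_{\gs_k}h(Y_{\gs_k})I(\gs_k\le\tu,\ Y_{\gs_k}\le2v),\qquad h(x)=E_x[G(\Xi_u(X));\tu^X<\tau^-].
\]
By \eqref{adm} and \eqref{ret}, replacing $\tu^X<\tau^-$ by $\tu^X<\infty$ changes $h(x)$ by at most $Ce^{-\ga u}$. For $x\in[v,2v]$ both $x$ and $u-x$ are at least $u/3$. So by \eqref{Cr} and Theorem \ref{TG}, uniformly for such $x$,
\begin{equation}\label{hG}
h(x)=E[G(\Xi_{u-x}(X));\tau^X_{u-x}<\infty]+O(e^{-\ga u})=\gl e^{\ga x}(\mu(G)+o(1)).
\end{equation}
Together with \eqref{Sm} and \eqref{J} this proves \eqref{master}. Taking $W=G=1$ gives $\psi(u)=(1+o(1))\gl m(u)$.

In particular there is a $u_0$, the same for all payouts, such that $u\ge u_0$ and $m(u)<\infty$ imply $m(u)\le2/\gl$. For an arbitrary payout let $T_n=\inf\{t:Z_t>n\}$. The stopped process $D_{\cdot\wedge T_n}$ is a payout, and its value of $m(u)$ is $EZ_{\tu\wedge T_n}$, which is at most $n+1$ by \eqref{dZ}. Hence $EZ_{\tu\wedge T_n}\le2/\gl$ for $u\ge u_0$. Letting $n\to\infty$ shows that $m(u)<\infty$.\halmos

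This proves \eqref{exact}. It follows that, uniformly for $y$ in bounded subsets of $[0,\infty)$,
\begin{equation}\label{rm}
r_u(y)=\frac{e^{-\ga y}\psi(u-y)}{\psi(u)}+o(1)=\frac{m(u-y)}{m(u)}+o(1).
\end{equation}
As $\psi$ and $m$ are monotone, $e^{-\ga(y'-y)}r_u(y)\le r_u(y')\le r_u(y)+o(1)$ for $y\le y'$. Thus, again uniformly on bounded sets,
\begin{equation}\label{eqc}
|r_u(y)-r_u(y')|\le\ga|y-y'|+o(1).
\end{equation}

\pf{Proof of Theorem \ref{T2}} Take $u$ so large that $u-y>v$. By \eqref{low}, on $\{\tu<\infty\}$ we have $V_u\ge y$ if and only if $\gs\le\tau_{u-y}$. Let $W_t=I(t\le\tau_{u-y})$. Then
\[
\Sigma_u(W)=\Sigma_{u-y}(1)=(1+o(1))m(u-y)
\]
by \eqref{Sm}. Dividing \eqref{master} by $\psi(u)$ and using \eqref{rm} gives \eqref{U1}.

Let $U_u$ be the first coordinate of $\Xi_u(\geps)$. Then
\begin{equation}\label{min}
u-\Ybar_{\tu-}=U_u\wedge V_u,\qquad B_u=\{U_u<V_u\},
\end{equation}
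and $\Xi_u(Y)=\Xi_u(\geps)$ on $B_u$ by \eqref{loc}. Fix $\gd>0$ and $n\ge1$. Let $G_j=GI(j\gd\le y<(j+1)\gd)$ for $0\le j<n$, and $G^*=GI(y\ge n\gd)$; in this paragraph only, $G_0$ denotes the first of these pieces. Applying \eqref{U1} to each piece,
\[
\sum_{j<n}r_u((j+1)\gd)\mu(G_j)-o(1)\le\Eu[G(\Xi_u(Y));B_u]\le\sum_{j<n}r_u(j\gd)\mu(G_j)+\mu(G^*)+o(1).
\]
By \eqref{eqc}, both sums are within $\ga\gd\mu(G)+\mu(G^*)+o(1)$ of the integral in \eqref{U2}. Letting $u\to\infty$, then $n\to\infty$ and finally $\gd\to0$ proves \eqref{U2}.\halmos

\section{The Probability of Ruin}\label{s4}

Formula \eqref{exact} involves $Z$ stopped at ruin. To pass to the law of $Z$ itself, we show that ruin has asymptotic hazard rate one when time is measured by $\gl Z_t$. Set
\[
S=S_u=\gl Z_{\tu},\qquad a_u(s)=P(S_u>s),
\]
so that $\int_0^\infty a_u(s)\,ds=ES=(1+o(1))\psi(u)$.

\begin{prop}\label{P2} There is a function $\omega(u)\to0$, depending only on the law of $X$, such that for large $u$, every payout, and every $\varphi:[0,\infty)\to[0,1]$ with Lipschitz constant $b$,
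\[
\Big|E[\varphi(S);\tu<\infty]-E\int_0^S\varphi(s)\,ds\Big|\le(1+b)\,\omega(u)\psi(u).
\]
\end{prop}

\pf{Proof} Let $W=\varphi(\gl Z_\cdot)$. Then $W_\gs=\varphi(S)$, since $Z$ is constant during an attempt. Compare \eqref{master} for $G=1$ and for the function $G_0$ of \eqref{adm}. As $\mu(G_0)=1/\Upsilon$, we find, uniformly in $\varphi$,
\begin{equation}\label{cmp}
E[\varphi(S);\tu<\infty]=\gl E[\varphi(S)e^{\ga Y_{\tu}};\tu<\infty]+o(\psi(u)).
\end{equation}
For $K=We^{\ga D}$, integration by parts gives
\[
e^{\ga X_s}dK_s=\varphi(\gl Z_{s-})\,dZ_s+e^{\ga Y_s}dW_s.
\]
Since $|dW|\le b\gl\,dZ$, \eqref{dZ} shows that the last term has total variation at most $b\gl Z_{\tu}$ on $[0,\tu]$. Also by \eqref{dZ},
\[
\Big|\int_{[0,\tu]}\varphi(\gl Z_{s-})\,dZ_s-\int_0^{Z_{\tu}}\varphi(\gl z)\,dz\Big|\le b\gl\sum_{s\le\tu}(\Delta Z_s)^2\le b\gl Z_{\tu}.
\]
As $m(u)<\infty$, Lemma \ref{Lid} applies to $K$. It shows that the first term on the right of \eqref{cmp} differs from $E\int_0^S\varphi$ by at most $2b\gl^2m(u)=(2+o(1))b\gl\psi(u)$.\halmos

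\pf{Proof of \eqref{env}} For the lower bound fix $c>0$ and let $\varphi_c(s)=e^{-(c-s)^+}$, with $\varphi_c(\infty)=1$. This function has Lipschitz constant one, and
\begin{equation}\label{phic}
\int_0^x\varphi_c(s)\,ds=\varphi_c(x)-e^{-c}+(x-c)^+.
\end{equation}
Since $\gl Z=S$ on $\{\tu=\infty\}$, Proposition \ref{P2} gives
\begin{align*}
\int_0^ce^{s-c}P(\gl Z>s)\,ds&=E\varphi_c(\gl Z)-e^{-c}\\
&\le E\varphi_c(S)-e^{-c}+E[1-\varphi_c(S);\tu<\infty]\\
&\le E\int_0^S\varphi_c(s)\,ds+\psi(u)-E[\varphi_c(S);\tu<\infty]\le(1+2\omega(u))\psi(u).
\end{align*}
Now take the supremum over $c$.

For the upper bound fix $\gd>0$ and $0\le t\le s$. Let $\chi(x)=1\wedge\gd^{-1}{\rm dist}(x,\mathbb R\setminus(t,s))$, so that $\int\chi\ge s-t-\gd$. Put $k(x)=\exp(-\int_x^\infty\chi)$ and $\varphi=k'=\chi k$. Then $\varphi$ takes values in $[0,1]$, it has Lipschitz constant at most $1+1/\gd$, and $k(0)\le e^{\gd+t-s}$. For $x\ge0$,
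\[
I(x>s)\le\int_0^x\varphi(z)\,dz-\varphi(x)+k(0)I(x>t),
\]
because the right side equals $k(x)(1-\chi(x))I(x>t)$. Put $x=S$, take expectations and use Proposition \ref{P2}. This gives
\begin{equation}\label{decay}
a_u(s)\le e^{\gd+t-s}a_u(t)+(2+1/\gd)\,\omega(u)\psi(u),\qquad0\le t\le s.
\end{equation}
Now $a_u(t)\le P(\gl Z>t)$. Taking the infimum over $t$ and integrating, we get for fixed $n\ge2$
\[
\int_0^na_u(s)\,ds\le e^\gd\Psi_+(\gl Z)+o(\psi(u)).
\]
Proposition \ref{P2} with $\varphi(x)=1\wedge(x-n+1)^+$, followed by Markov's inequality, gives
\[
\int_n^\infty a_u(s)\,ds\le a_u(n-1)+o(\psi(u))\le\Big(\frac1{n-1}+o(1)\Big)\psi(u).
\]
The two integrals add up to $(1+o(1))\psi(u)$. As $n$ and $\gd$ are arbitrary, the upper bound follows.\halmos

We record the elementary properties of $\Psi_\pm$ needed to apply these bounds.

\begin{lemma}\label{Psi} Let $\eta\in[0,\infty]$ have tail $F(s)=P(\eta>s)$, and let $c>0$.
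\begin{itemize}
\item[(i)] $\Psi_\pm$ are nondecreasing and homogeneous of degree one as functionals of $F$.
\item[(ii)] $\max\{e^{-c}E(\eta\wedge c),\,(1-e^{-c})F(c)\}\le\Psi_\pm(\eta)\le E(\eta\wedge c)+F(c)$.
\item[(iii)] $\Psi_\pm(\eta+c)\le\Psi_\pm(\eta)+c$, and $\Psi_-(b\eta)\le b\Psi_-(\eta)$ for $b\ge1$.
\end{itemize}
\end{lemma}

\pf{Proof} Part (i) is clear. The lower bounds in (ii) follow from $\Psi_-\ge\int_0^ce^{s-c}F(s)\,ds$ and $\Psi_+\ge\int_0^ce^{-s}F(s)\,ds$. For the upper bounds, split the defining integrals at $c$. On $[0,c]$ the integrands are at most $F$. Beyond $c$ they are at most $F(c)$ times a function with integral at most one. For the first claim in (iii), bound the integrands by one on $[0,c]$ and shift the variable on the rest. For the second, substitute $s=bs'$ and use $e^{bx}\le e^x$ for $x\le0$.\halmos

\section{General Tax Structures}\label{s5}

In this section the payout is fixed.
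\vskip.1in

\pf{Proof of Theorem \ref{T1}} Since $xP(Z>2x)\le L(2x)-L(x)\le xP(Z>x)$ and $L$ is monotone, (a) is equivalent to
\begin{equation}\label{rs}
xP(Z>x)=o(L(x))\quad\text{as }x\to\infty.
\end{equation}

Assume (a). For fixed $c>0$ we have $E(\gl Z\wedge c)=\gl L(c/\gl)\sim\gl L(e^{\ga u})$, and $P(\gl Z>c)$ is of smaller order. By \eqref{env} and Lemma \ref{Psi}(ii), all limit points of $\psi(u)/(\gl L(e^{\ga u}))$ lie in $[e^{-c},1]$. Letting $c\to0$ proves \eqref{SV}, and hence (b).

Assume (b). By \eqref{exact}, $m(u\pm y)\sim m(u)$ for each $y>0$. Take $y$ so large that $s=\Upsilon e^{\ga y}/2\ge1$. With $x=e^{\ga u}$,
\begin{align*}
P(Z>x)&\le\psi(u+y)+P(Z_{\tau_{u+y}}-Z_{\tau_{u-y}}>x/2)+P(Z_{\tau_{u-y}}>x/2)\\
&\le\psi(u+y)+2e^{-\ga u}\big(m(u+y)-m(u-y)\big)+a_{u-y}(s).
\end{align*}
The middle term is $o(\psi(u))$. By \eqref{decay} with $t=\gd=1$ and Markov's inequality, the last term is at most $(e^{2-s}+o(1))\psi(u-y)$. Therefore
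\[
\limsup_{u\to\infty}\frac{P(Z>e^{\ga u})}{\psi(u)}\le e^{-\ga y}+\exp\big(2+\ga y-\Upsilon e^{\ga y}/2\big),
\]
which tends to $0$ as $y\to\infty$. Since $\psi(u)\le(2+o(1))E(\gl Z\wedge1)\le(2+o(1))L(x)/x$, we obtain \eqref{rs}, and so (a).

Next suppose that (b) holds, or that $X$ has no positive jumps. In either case $r_u(y)\to1$ for $\mu$-a.e.\ $(y,w)$; in the second case this is because $r_u(0)=1$. By \eqref{U2} and dominated convergence, $\Eu[G(\Xi_u(Y));B_u]\to\mu(G)$. Moreover $G_0(\Xi_u(Y))=G_0(\Xi_u(\geps))=e^{\ga(Y_{\tu}-u)}$. So by \eqref{adm}, \eqref{U1} with $y=0$, and \eqref{U2},
\[
\Eu[G(\Xi_u(Y));B_u^c]\le C\Eu[e^{\ga(Y_{\tu}-u)};B_u^c]=C\int G_0(y,w)(1-r_u(y))\,\mu(dy,dw)+o(1)\to0.
\]
This proves \eqref{GL}.

Finally, by \eqref{min} and \eqref{U1}, for every payout and every $y>0$,
\begin{equation}\label{und}
\Pu(u-\Ybar_{\tu-}\ge y)=r_u(y)\mubar(y)+o(1).
\end{equation}
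If $X$ has positive jumps and \eqref{GL} holds, it follows that $r_u(y)\to1$ for all small $y>0$. By \eqref{rm} this is (b) for small $y$, and iteration gives it for all $y$.\halmos

When \eqref{GL} fails, the other limits which can occur form a one-parameter family.

\begin{thm}\label{T4} Suppose $X$ has positive jumps. Then $u-\Ybar_{\tu-}$ converges in law under $\Pu$ if and only if, for some $\theta\in[0,\ga]$,
\begin{equation}\label{theta}
\psi(u-y)/\psi(u)\to e^{\theta y}\quad\text{for all }y>0.
\end{equation}
In that case the limit law has tail $e^{-(\ga-\theta)y}\mubar(y)$, $y>0$, and for admissible $G$,
\[
\Eu[G(\Xi_u(Y));B_u]\to\int G(y,w)e^{-(\ga-\theta)y}\mu(dy,dw).
\]
Further, \eqref{theta} holds with $\theta=0$ if and only if $P(Z>x)$ is slowly varying, and then $\psi(u)\sim P(Z>e^{\ga u})$.
\end{thm}

\pf{Proof} Under \eqref{theta} the two limits follow from \eqref{und} and \eqref{U2}. Conversely, suppose there is convergence in law, and take $y_0>0$ with $\mubar(y_0)>0$. By \eqref{und}, $r_u(y)$ converges for a dense set of $y\in(0,y_0)$, and hence by \eqref{eqc} for all such $y$. By \eqref{rm} and iteration, $\psi(u-y)/\psi(u)$ has a limit $k(y)\in[1,e^{\ga y}]$ for every $y>0$. The function $k$ is monotone and $k(y+y')=k(y)k(y')$, which gives \eqref{theta}.

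If $P(Z>x)$ is slowly varying, Karamata's theorem \cite[Proposition 1.5.8]{BGT} gives $E(\gl Z\wedge c)\sim cP(Z>e^{\ga u})$. Use \eqref{env} and Lemma \ref{Psi}(ii), with $c\to\infty$ in the lower bound and $c\to0$ in the upper bound. This gives $\psi(u)\sim P(Z>e^{\ga u})$, and so $\theta=0$.

Conversely let $\theta=0$, and put $f(u)=P(\gl_uZ>1)$. The same bounds, at level $u-y$ with $c=e^{\ga y}$ and at level $u+y$ with $c=e^{-\ga y}$, give
\begin{align*}
\big(1-\exp(-e^{\ga y})\big)f(u)&\le(1+o(1))\psi(u-y),\\
(1-o(1))\psi(u+y)&\le e^{-\ga y}E(\gl_uZ\wedge1)+f(u)\le(e^{1-\ga y}+o(1))\psi(u)+f(u).
\end{align*}
Letting $u\to\infty$ and then $y\to\infty$ shows that $f\sim\psi$. Hence $P(Z>x)$ is slowly varying.\halmos

For the reflected process $\psi\equiv1$, so $\theta=0$ and the limiting tail is $e^{-\ga y}\mubar(y)$. Example \ref{ex1} shows that every $\theta\in(0,\ga)$ also occurs.

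\section{Optimality of the Bounds}\label{s6}

We use taxes which take all profits up to a stopping time and none afterwards. Let $Z^R$ be the process \eqref{Z} for $\Gamma\equiv1$. With $|\Xubar|^c$ the continuous part of $|\Xubar|$,
\[
Z^R_t=1+\ga|\Xubar|^c_t+\sum_{0<s\le t}\big(1-e^{-\ga\Delta|\Xubar|_s}\big),
\]
which tends to infinity with $|\Xubar|_t$. For $z\ge0$ let $T(z)=\inf\{t:Z^R_t>z\}$. By \eqref{dZ}, $R_{T(z)}=0$ and $z\le Z^R_{T(z)}\le z+1$. So at time $T(z)$ the pair $(R,Z^R-Z^R_{T(z)}+1)$ starts afresh.

For the moment we allow the use of uniform random variables which are independent of $X$ and known at time $0$. A {\em rule} is a finite random variable $\xi\ge0$ such that $T(\xi)$ is a stopping time. It defines the tax rate $\Gamma=I_{[0,T(\xi)]}$, for which $\xi\le Z\le\xi+1$. By \eqref{exact}, uniformly over $z$ and over rules,
\begin{equation}\label{bdd}
\psi(u)\le(1+o(1))\gl(z+1)\quad\text{if }\xi\le z.
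\end{equation}
We first treat a single level $u$. To make ruin unlikely, the large values of $\xi$ are given to paths which are already ruined. To make it likely, they are kept for paths which have survived.

\begin{prop}\label{P3} For each $\gd\in(0,1/2)$ there are $K$ and $u_0$ with the following property. For every $u\ge u_0$ and every law $\nu$ on $[1,\infty)$, there are rules $\xi^-$ and $\xi^+$ with law $\nu$ whose ruin probabilities satisfy
\[
\psi^-(u)\le(1+\gd)\Psi_-(\gl\xi^-)+K\gl,\qquad\psi^+(u)\ge(1-2\gd)\Psi_+(\gl\xi^+).
\]
\end{prop}

\pf{Proof} Let $N=Z^R_{\tu^R}$, which is finite by Proposition \ref{P1}, and let $p(z)=P(N>z)$. Since $Z^R$ is constant just after $\tu^R$, we have $\{N\le z\}=\{\tu^R<T(z)\}$. Put $h=3/\gd$ and $\gl'=(1+\gd)\gl$. By \eqref{bdd} for the constant rule $h+1$, for large $u$,
\[
p(h+1)\ge1-(1+o(1))\gl(h+2)\ge e^{-\gl'h}.
\]
Restarting at $T(z)$ gives $p(z+h)\ge p(z)p(h+1)$. Hence
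\begin{equation}\label{p}
p(z)\ge p(t)e^{-\gl'(z-t+h)},\quad0\le t\le z,\qquad p(0)=1.
\end{equation}

Both rules have the following form. Choose $\Lambda\in(0,\infty]$ independently of $X$. On $\{\Lambda<N\}=\{T(\Lambda)\le\tu^R\}$ put $\xi=\Lambda$. On $\{N\le\Lambda\}$ choose $\xi\ge N$ as a function of $N$ and a further uniform variable. Then $T(\xi)$ is a stopping time, since in the second case $\xi$ is known at time $\tu^R<T(\xi)$.

{\em The rule $\xi^-$.} Let $f$ be the quantile function of $\nu$. As $0<p\le1$, there is a $b\in(0,1]$ with $\int_0^bds/p(f(s))=1$. Let $\Lambda=f(V)$, where $V$ has density $1/p(f(s))$ on $(0,b)$. Then $P(V\in ds,\Lambda<N)=ds$ on $(0,b)$, and $P(N\le\Lambda)=1-b$. On $\{N\le\Lambda\}$ put $\xi^-=f(V')$ with $V'$ uniform on $(b,1)$, so that $\xi^-\ge\Lambda\ge N$ there. Thus $\xi^-$ is a rule with law $\nu$.

On $\{\Lambda<N\}$ ruin can occur only after tax has ceased, and so $\psi^-(u)\le1-b+e^{-\ga u}$. If $b<1$, let $\eta=\gl'(\xi^-+h)$ and $c=\gl'(f(b)+h)$. By \eqref{p},
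\[
Ee^{\eta\wedge c}=\int_0^be^{\gl'(f(s)+h)}ds+(1-b)e^c\ge1+(1-b)e^c.
\]
Therefore, by Lemma \ref{Psi}(iii),
\[
1-b\le e^{-c}E[e^{\eta\wedge c}-1]=\int_0^ce^{s-c}P(\eta>s)\,ds\le\Psi_-(\eta)\le(1+\gd)\Psi_-(\gl\xi^-)+\gl'h.
\]
This gives the first bound, with $K=2h+1/\Upsilon$.

{\em The rule $\xi^+$.} Let $F(z)=\nu((z,\infty))$ and $k(z)=\inf_{0\le t\le z}F(t)/p(t)$. The function $k$ is nonincreasing and right continuous with $k(0)=1$. Let $\Lambda$ have tail $k$. For $0\le a<t\le b$,
\[
\frac{F(t)}{p(t)}\ge\frac{F(b)}{p(a)}\ge k(a)-\frac{F(a)-F(b)}{p(a)}.
\]
Consequently
\[
P(a<\Lambda\le b,\ \Lambda<N)\le(k(a)-k(b))p(a)\le F(a)-F(b).
\]
So $\nu'=\nu-P(\Lambda\in\cdot\,,\Lambda<N)$ is a nonnegative measure, of mass $P(N\le\Lambda)$. Since $F(z)\ge k(z)p(z)=P(\Lambda\wedge N>z)$,
\[
\nu'((z,\infty))\ge P(\Lambda\wedge N>z)-P(z<\Lambda<N)=P(z<N\le\Lambda).
\]
By the quantile coupling we can therefore choose $\xi^+\ge N$ on $\{N\le\Lambda\}$ with $P(\xi^+\in\cdot\,,N\le\Lambda)=\nu'$. Then $\xi^+$ is a rule with law $\nu$.

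For this rule $Z_{\tu}=N$ on $\{N\le\Lambda\}$, and $Z_{\tu}\ge\Lambda$ on $\{\Lambda<N\}$. Thus by \eqref{p},
\[
\gl m(u)\ge\gl\int_0^\infty k(z)p(z)\,dz\ge\gl e^{-\gl'h}\int_0^\infty\inf_{0\le t\le z}\big\{F(t)e^{-\gl'(z-t)}\big\}\,dz=\frac{e^{-\gl'h}}{1+\gd}\Psi_+(\gl'\xi^+).
\]
The second bound follows from \eqref{exact} and the monotonicity of $\Psi_+$.\halmos

The auxiliary randomness can be taken from $X$ itself, at the cost of a constant factor.

\begin{lemma}\label{Lrand} There is a $\pi>0$ with the following property. For any rule $\xi'$, with ruin probability $\psi'$, there is a $\{0,1\}$-valued tax rate adapted to the augmented filtration of $X$ such that $\psi(u)=\pi\psi'(u)+O(\gl)$ and $\xi''\le Z\le\xi''+3$, where $P(\xi''>x)=\pi P(\xi'>x)$ for $x\ge0$.
\end{lemma}

\pf{Proof} There is an event $A$, with $\pi=P(A)>0$, and a random variable with no atoms given $A$, both determined by $X$ up to time $T(2)$. Indeed, if $X$ is continuous, $T(2)$ is a hitting time for Brownian motion with drift, and we take $T(2)$ itself with $\pi=1$. Otherwise choose $c>0$ with $\Pi_X(|x|>c)>0$, take the time $T'$ of the first jump of modulus greater than $c$, and let $A=\{T'\le T(2)\}$. Here $\pi>0$, because $T'$ is exponential and independent of the process with these jumps removed.

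On $A$ we thus obtain a sequence of independent uniform variables. Tax at rate one up to $T(2)$. On $A$, then apply the rule $\xi'$ to $X_{T(2)+\cdot}-X_{T(2)}$, using these variables. Off $A$, collect no more tax. Then $Z=Z^R_{T(2)}+(Z'-1)I_A$ with $\xi'\le Z'\le\xi'+1$, so we may take $\xi''=\xi'I_A$. Also
\[
0\le\psi(u)-\pi\psi'(u)\le P(\tu^R<T(2))+e^{-\ga u}=O(\gl)
\]
by \eqref{bdd}.\halmos

\pf{Proof of \eqref{sharp}} Let $\xi'\ge1$ have tail $1\wedge\pi^{-1}P(\xi>x)$, $x\ge1$. As $E\xi'=\infty$, we have $E(\gl\xi'\wedge1)/\gl\to\infty$. So by Lemma \ref{Psi}(ii), terms of order $\gl$ are negligible compared with $\Psi_\pm(\gl\xi')$. In the setting of Lemma \ref{Lrand}, Lemma \ref{Psi}(i) and (iii) give $\Psi_\pm(\gl Z)=\pi\Psi_\pm(\gl\xi')+O(\gl)$, and $Z$ has the required tail. In view of \eqref{env}, it is therefore enough to construct a single rule with the law of $\xi'$ for which
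\begin{equation}\label{goal}
\liminf_{u\to\infty}\frac{\psi(u)}{\Psi_-(\gl\xi')}\le1\le\limsup_{u\to\infty}\frac{\psi(u)}{\Psi_+(\gl\xi')}.
\end{equation}

Let $K_n$ and $u_{0,n}$ be the constants in Proposition \ref{P3} for $\gd_n=1/(n+2)$, and put $z_0=0$. Given $z_{n-1}$, choose $u_n\ge n\vee u_{0,n}$ so large that, with $\gl_{(n)}=\gl_{u_n}$ and $b_n=E(\gl_{(n)}\xi'\wedge1)$,
\[
(K_n+z_{n-1}+1)\gl_{(n)}\le b_n/n.
\]
Then choose $z_n>z_{n-1}+1$ so large that $A_n=\{z_{n-1}<\xi'\le z_n\}$ has positive probability,
\[
P(\xi'>z_n)\le b_n/n,\qquad\text{and}\qquad\Psi_+\big(\gl_{(n)}\xi'I_{A_n}\big)\ge\Psi_+\big(\gl_{(n)}\xi'I(\xi'>z_{n-1})\big)-b_n/n.
\]
The last requirement can be met by dominated convergence: the tails converge uniformly as $z_n\to\infty$, and the integrand defining $\Psi_+$ is at most $e^{-s}$.

At time $0$ select the index $n$ with probability $P(A_n)$. Then use the rule of Proposition \ref{P3} for $\gd_n$, $u_n$ and the law of $\xi'$ given $A_n$, taking $\xi^-$ for odd $n$ and $\xi^+$ for even $n$. The resulting rule has the law of $\xi'$.

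Let $n$ be large and odd. We bound the contribution to $\psi(u_n)$ of smaller indices by \eqref{bdd}, and that of larger indices by their total probability. With Lemma \ref{Psi}(i), this gives
\begin{align*}
\psi(u_n)&\le(1+\gd_n)\Psi_-\big(\gl_{(n)}\xi'I_{A_n}\big)+K_n\gl_{(n)}+2\gl_{(n)}(z_{n-1}+1)+P(\xi'>z_n)\\
&\le(1+\gd_n)\Psi_-(\gl_{(n)}\xi')+3b_n/n.
\end{align*}
For even $n$ we keep only the index $n$. Since $\xi'\le\xi'I(\xi'>z_{n-1})+z_{n-1}$, Lemma \ref{Psi}(i) and (iii) give
\[
\psi(u_n)\ge(1-2\gd_n)\Psi_+\big(\gl_{(n)}\xi'I_{A_n}\big)\ge(1-2\gd_n)\Psi_+(\gl_{(n)}\xi')-2b_n/n.
\]
As $\Psi_\pm(\gl_{(n)}\xi')\ge b_n/e$, this proves \eqref{goal}, and completes the proof of Theorem \ref{T3}.\halmos

\begin{ex}\label{ex1}{\rm For the constant rule $z\ge1$ put $c=\gl z$. Then $S\le c+\gl$ always, and $S\ge c$ on $\{\tu=\infty\}$. Proposition \ref{P2} and \eqref{phic} therefore give $\psi(u)=(1+o(1))(1-e^{-\gl z})+O(\gl)$, uniformly in $z$. Now choose $z$ at random, independently of $X$ and with infinite mean, and apply Lemma \ref{Lrand}. We obtain taxes adapted to $X$, with the tail of $Z$ prescribed as in Theorem \ref{T3}, for which
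\[
\psi(u)\sim E\big(1-e^{-\gl Z}\big).
\]

If $P(Z>x)\sim1/x$, then $L(x)\sim\ln x$ and $\psi(u)\sim\ga\Upsilon ue^{-\ga u}$. Here $\Upsilon_\Gamma=\infty$, and yet \eqref{GL} holds.

If $P(Z>x)\sim x^{-r}$ with $0<r<1$, then $\psi(u)\sim\gl^r\int_0^\infty e^{-s}s^{-r}ds$. So \eqref{theta} holds with $\theta=\ga r$, and \eqref{GL} fails whenever $X$ has positive jumps.}
\end{ex}

\begin{ex}{\rm Consider any payout with $P(Z>x)\sim x^{-r}$, $0<r<1$. Then $\gl^{-r}P(\gl Z>s)$ is bounded by $Cs^{-r}$, and converges to $s^{-r}$ uniformly for $s$ bounded away from $0$. The function $t^{-r}e^t$ decreases up to $t=r$ and increases afterwards. So \eqref{env} becomes
\[
\max_{c>0}\int_0^ce^{s-c}s^{-r}ds\le\liminf_{u\to\infty}\frac{\psi(u)}{\gl^r}\le\limsup_{u\to\infty}\frac{\psi(u)}{\gl^r}\le\int_0^rs^{-r}ds+r^{-r}=\frac{r^{-r}}{1-r}.
\]
By Theorem \ref{T3} a single tax attains both ends. For $r=1/2$ they are $1.08\ldots$ and $2\sqrt2$, while the tax in Example \ref{ex1} gives the limit $\sqrt\pi$. Thus between the two slowly varying regimes of Theorems \ref{T1} and \ref{T4}, the asymptotic tail of $Z$ determines the order of the probability of ruin but not the constant.}
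\end{ex}

\end{document}
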